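\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Real}{{\mathbb R}}
\newcommand{\Complex}{{\mathbb C}}
\newcommand{\Integral}{{\mathbb Z}}
\newcommand{\Hyp}{{\mathbb H}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\Syst}{\mathrm{Syst}}
\newcommand{\PGL}{\mathrm{PGL}(2,\Complex)}
\newcommand{\tr}{\operatorname{tr}}

\title{Entropy versus volume via B\'ezout's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of two inequalities of Yi Liu for closed fibered hyperbolic $3$--manifolds.
The monodromy entropy is at most $10^{9}$ times the volume times $\log(3+1/\varepsilon)$,
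where $\varepsilon$ is the systole, and in the arithmetic case it is at most a universal multiple of the volume.
Both follow from one estimate: for any finite presentation of the fundamental group,
the stretch factor is at most the cube of the product of the relator lengths.
The estimate comes from B\'ezout's inequality, and no Floer homology is needed.
\end{abstract}

\maketitle

\section{Introduction}

A pseudo-Anosov mapping class $[f]$ of a closed orientable surface $S$ has an entropy,
and its mapping torus $M_f$ has a hyperbolic volume.
The problem of \emph{entropy versus volume} asks how far each of these numbers controls the other.

In one direction, Kojima and McShane \cite{KM} prove
$$\Vol(M_f)\leq 3\pi\cdot|\chi(S)|\cdot\Ent([f]);$$
see also \cite{BB,Rudd}.
In the other direction, the systole $\Syst(M_f)$, which is the length of a shortest closed geodesic,
has to be taken into account.
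Building on Brock's work \cite{Brock}, Kojima \cite{Kojima} shows
$$\Ent([f])\leq \mathrm{const}_{S,\varepsilon}\cdot\Vol(M_f)$$
whenever $\Syst(M_f)\geq\varepsilon$.
Liu \cite{Liu} removes the dependence on $S$ and finds the optimal type of dependence on $\varepsilon$.
His results are phrased in terms of fibered classes $\phi$ and their monodromy entropy $\Ent(\phi)$,
which we recall in Section \ref{Sec-prelim}.
In this paper we give new proofs of both of them.

\begin{theorem}\label{main_general}
Every fibered class $\phi\in H^1(M;\Integral)$ of an orientable closed hyperbolic $3$--manifold $M$ satisfies
$$\Ent(\phi)\leq 10^{9}\cdot\Vol(M)\cdot\log\left(3+\frac1{\Syst(M)}\right).$$
\end{theorem}

\begin{theorem}\label{main_arithmetic}
For some universal constant $C>0$, every fibered class $\phi\in H^1(M;\Integral)$
of an arithmetic orientable closed hyperbolic $3$--manifold $M$ satisfies
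$$\Ent(\phi)\leq C\cdot\Vol(M).$$
\end{theorem}

These are \cite[Theorems 1.1 and 1.2]{Liu}, with $10^{9}$ in place of $10^{20}$ in the first.
Liu bounds Nielsen numbers by ranks of Heegaard Floer homology.
This rests on the isomorphisms between Heegaard, monopole and periodic Floer homology,
and it requires a quantitative construction of admissible Heegaard diagrams.
He then obtains a suitable Heegaard diagram from a polyhedral cell division of $M$.
Floer homology of cyclic covers also underlies the later bounds on stretch factors of fibered knots in \cite{BHS}.

Our argument works with an arbitrary presentation of the fundamental group.
It has two independent halves. We write $|r|$ for the length of a word $r$,
and relators are always taken to be nonempty words.

\begin{theorem}\label{main_ent_vs_rel}
Let $\langle X\mid R\rangle$ be any finite presentation of the fundamental group
of an orientable closed hyperbolic $3$--manifold $M$.
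Then every fibered class $\phi\in H^1(M;\Integral)$ satisfies
$$\Ent(\phi)\leq 3\cdot\sum_{r\in R}\log|r|.$$
\end{theorem}

\begin{theorem}\label{main_vol_vs_rel}
The fundamental group of an orientable closed hyperbolic $3$--manifold $M$
has a finite presentation with at most $2.1\times10^{8}\cdot\Vol(M)$ relators,
each of length at most $4+1/\Syst(M)$.
\end{theorem}

Recall that the \emph{presentation length} $\ell(G)$ of a group $G$
is the minimum of $\sum_{r\in R}\max(0,|r|-2)$ over its finite presentations.

\begin{corollary}\label{cor_pl}
For $M$ and $\phi$ as in Theorem \ref{main_ent_vs_rel},
$$\Ent(\phi)\leq 3\log3\cdot\ell(\pi_1(M)).$$
\end{corollary}

The corresponding step in Liu's proof \cite[Theorem 1.4]{Liu} has the smaller coefficient $\log3$,
which we do not recover. On the other hand, it assumes fiber genus at least $3$,
and it admits only presentations that come from Heegaard diagrams.
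Liu leaves open whether the length of such presentations is linearly bounded by $\ell(\pi_1(M))$
\cite[Section 3.3]{Liu}.

\subsection*{Methods}
Twisting a Fuchsian representation of $\pi_1(S)$ along a simple closed curve $c$
gives a one-parameter algebraic family of representations $\rho_s$.
Prescribing the trace of $f^m(c)$ is an equation in $s$ with at least $i(f^m(c),c)$ solutions,
and this number grows like $e^{m\,\Ent([f])}$.
The same values of $s$ can be described by a large system of equations of small degree.
Its unknowns are matrices on the edges of about $m$ consecutive sheets
in the infinite cyclic cover of the presentation complex.
Each relator $r$ contributes three equations of degree $|r|$ per sheet,
and there are boundedly many further equations.
B\'ezout's inequality then gives Theorem \ref{main_ent_vs_rel}.
The genus of the fiber affects only a factor independent of $m$, so it disappears in the limit.

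Since any presentation will do, there is no need to divide $M$ into cells.
We read off the presentation in Theorem \ref{main_vol_vs_rel}
from the nerve of a cover of $\Hyp^3$ by balls and Margulis tubes.

Several ideas here come from earlier work.
From Liu we take the plan of counting in cyclic covers to reach a product bound \cite[Lemma 6.3]{Liu},
and of letting Margulis tubes contribute long relators, whose lengths enter only through a logarithm.
Hadari \cite{Hadari} shows that degree growth on character varieties recovers the stretch factor.
The twist deformation and the relation between degrees of traces and intersection numbers
are well known; compare \cite{Goldman,KS,CM}.
Playing B\'ezout's inequality against the size of a system of equations
is the idea of Strassen's degree bound \cite{Strassen},
and of Gromov's entropy estimate for holomorphic maps \cite{Gromov}.
Nerves of ball covers are a standard source of presentations bounded by volume \cite{Gelander}.
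The contribution of this paper is Theorem \ref{main_ent_vs_rel} and the resulting short route
to Theorems \ref{main_general} and \ref{main_arithmetic}. No result of \cite{Liu} is used in the proofs.

\subsection*{Organization}
Section \ref{Sec-prelim} contains the preliminaries.
We prove Theorem \ref{main_ent_vs_rel} and Corollary \ref{cor_pl} in Section \ref{Sec-ent_vs_rel},
and Theorem \ref{main_vol_vs_rel} in Section \ref{Sec-vol_vs_rel}.
Theorems \ref{main_general} and \ref{main_arithmetic} are deduced in Section \ref{Sec-ent_vs_vol}.

\section{Monodromy entropy and degrees}\label{Sec-prelim}

\subsection{The monodromy entropy}
Let $M$ be an orientable closed hyperbolic $3$--manifold.
A class $\phi\in H^1(M;\Integral)=\mathrm{Hom}(\pi_1(M),\Integral)$ is \emph{fibered}
if it is induced by a fibration $M\to S^1$.
Its \emph{monodromy entropy} $\Ent(\phi)$ is the infimum of the topological entropy
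over the isotopy class of the monodromy.
For an integer $d\geq1$, the monodromy of $d\phi$ cyclically permutes $d$ copies of the fiber of $\phi$,
and its $d$--th power is the monodromy of $\phi$ on each copy.
So $\Ent(d\phi)=\Ent(\phi)/d$, and it is enough to consider primitive classes.

If $\phi$ is primitive, the fiber $S$ is a connected closed orientable surface of genus at least $2$,
we have $\pi_1(S)=\ker\phi$, and the monodromy $f$ is pseudo-Anosov.
We use the following classical formula of Thurston, valid for any essential simple closed curve $c$ on $S$:
\begin{equation}\label{entropy_formula}
\Ent(\phi)=\lim_{m\to\infty}\frac{\log i(f^m(c),c)}{m}.
\end{equation}
Here $i$ is the geometric intersection number.
Both sides equal the logarithm of the stretch factor of $f$; see \cite[Expos\'es 10 and 12]{FLP}.

\subsection{B\'ezout's inequality}
If $Z\subset\Complex^n$ is the common zero set of polynomials of degrees at most $d_1,\dots,d_e$,
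with all $d_j\geq1$, then $Z$ has at most $d_1\cdots d_e$ irreducible components.
No assumption is made on their dimensions; see \cite[Theorem 1]{Heintz} or \cite[Example 12.3.1]{Fulton}.

\begin{lemma}\label{bezout}
Let $Z$ be as above, and let $\Omega\subset\Complex^n$ be Zariski open.
If a coordinate function takes finitely many values on $Z\cap\Omega$, then it takes at most $d_1\cdots d_e$ values there.
\end{lemma}

\begin{proof}
Each irreducible component of $Z$ meets $\Omega$ in an irreducible or empty set.
On such a set, a polynomial with finitely many values is constant.
\end{proof}

\subsection{Twisting along a curve}
For $g\in\PGL$, put $\tau(g)=(\tr g)^2/\det g$.
This is independent of the matrix representing $g$, and is invariant under conjugation.

\begin{lemma}\label{twisting}
Let $c$ be an essential simple closed curve on a connected closed orientable surface $S$ of genus at least $2$.
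There are homomorphisms $\rho_s\colon\pi_1(S)\to\PGL$, for $s\in\Complex^\times$, with the following properties.
\begin{enumerate}
\item For each $g\in\pi_1(S)$, there is a matrix $B_g(s)$ with entries in $\Complex[s]$
that represents $\rho_s(g)$ for all $s\in\Complex^\times$.
\item If $w\in\pi_1(S)$ represents a simple closed curve with $i(w,c)\geq1$, then for some $z\in\Complex$ the set
$\{s\in\Complex^\times\colon\tau(\rho_s(w))=z\}$
is finite and has at least $i(w,c)$ elements.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a hyperbolic metric on $S$, so that $\pi_1(S)\subset\mathrm{PSL}(2,\Real)\subset\PGL$,
and make $c$ geodesic. The lifts of $c$ are disjoint lines in $\Hyp^2$, and their dual graph is a tree.
Regard the points of $\partial\Hyp^2=\Real P^1$ as lines in $\Complex^2$.
For an oriented lift $L$, let $\Pi_L$ be the projection of $\Complex^2$
whose image is the forward endpoint of $L$ and whose kernel is the backward endpoint. Put
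$$J_L(s)=s\,\Pi_L+(I-\Pi_L).$$
This matrix has determinant $s$, and reversing $L$ replaces it by its inverse in $\PGL$.

For points $x,y\in\Hyp^2$ off the lifts, let $L_1,\dots,L_\nu$ be the lifts crossed in order by the segment from $x$ to $y$,
each oriented to point to the left of the segment. Define
$$E(x,y)=J_{L_1}(s)\cdots J_{L_\nu}(s)\in\PGL.$$
Backtracking in the dual tree cancels, so $E(x,y)E(y,y')=E(x,y')$.
Also $E(gx,gy)=gE(x,y)g^{-1}$ for $g\in\pi_1(S)$.
Hence, for a base point $x$ off the lifts,
$$\rho_s(g)=E(x,gx)\,g$$
defines a homomorphism satisfying (1). Changing $x$ only conjugates $\rho_s$.

To prove (2), we may therefore take $x$ on the axis of $w$.
Geodesics are in minimal position, so the segment from $x$ to $wx$ crosses exactly $\nu=i(w,c)$ lifts $L_1,\dots,L_\nu$.
Representing $w$ by a matrix of determinant $1$, we get
$$\tau(\rho_s(w))=T(s)^2/s^{\nu},\qquad T(s)=\tr\left(J_{L_1}(s)\cdots J_{L_\nu}(s)\,w\right).$$
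Write $\Pi_{L_j}=v_j\xi_j$, with $v_j$ a column vector and $\xi_j$ a row vector.
The polynomial $T$ has degree at most $\nu$, and its coefficient of $s^\nu$ is
$$\tr(\Pi_{L_1}\cdots\Pi_{L_\nu}w)=(\xi_1v_2)\cdots(\xi_{\nu-1}v_\nu)\,(\xi_\nu wv_1).$$
The vectors $v_1,\dots,v_\nu,wv_1$ give points of $\partial\Hyp^2$ to the left of the axis of $w$,
whereas the kernels of the $\xi_j$ give points to its right. So no factor vanishes.
Thus the rational function $\tau(\rho_s(w))$ has a pole of order $\nu$ at $s=\infty$.
It takes every sufficiently large value $z$ at $\nu$ distinct points near $\infty$,
and at finitely many points in all.
\end{proof}

\section{Entropy versus relator lengths}\label{Sec-ent_vs_rel}

In this section we prove Theorem \ref{main_ent_vs_rel}.
Assume that $\phi$ is primitive, with fiber $S$ and monodromy $f$,
and fix an essential simple closed curve $c$ on $S$.
Let $F$ be the free group on $X$.
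We use the same symbol for a word in $F$ and for its image in $\pi_1(M)$.

Choose a word $t$ with $\phi(t)=1$, and words $a_1,\dots,a_n$ that generate $\pi_1(S)=\ker\phi$,
with $a_1$ representing $c$.
The automorphism $\alpha(g)=tgt^{-1}$ of $\pi_1(S)$ is induced by $f$ or $f^{-1}$, according to convention.
In either case $\alpha^m(a_1)$ represents a simple closed curve, and
\begin{equation}\label{alpha_intersection}
i(\alpha^m(a_1),c)=i(f^m(c),c).
\end{equation}

A \emph{labeling} is a function $A\colon X\times\Integral\to\PGL$.
It extends uniquely to $F\times\Integral$ by the rule
\begin{equation}\label{cocycle}
A(vw,k)=A(v,k)\,A(w,k+\phi(v)).
\end{equation}
Explicitly, $A(x^{-1},k)=A(x,k-\phi(x))^{-1}$, and $A(w,k)$ is a product of $|w|$ labels or their inverses.
One may picture the labels on the edges of the infinite cyclic cover of the presentation complex, whose vertex set is $\Integral$.
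Then $A(w,k)$ is the holonomy along the lift of $w$ that starts at $k$.
Call $A$ \emph{flat at level $k$} if $A(r,k)=1$ for all $r\in R$.

\begin{lemma}\label{propagation}
There is an integer $D\geq0$ such that the following hold for every homomorphism $\rho\colon\pi_1(S)\to\PGL$
and every integer $m\geq0$.
\begin{enumerate}
\item Some labeling $A$ is flat at all levels and has $A(a_i,0)=\rho(a_i)$ for all $i$.
\item If a labeling $A$ is flat at the levels $-D,\dots,m+D$ and has $A(a_i,0)=\rho(a_i)$ for all $i$,
then $A(a_1,m)$ is conjugate to $\rho(\alpha^m(a_1))$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), take $A(w,k)=\rho(t^kwt^{-k-\phi(w)})$, which satisfies (\ref{cocycle}).

For (2), choose words $W_i$ such that $\alpha(a_i)=W_i(a_1,\dots,a_n)$ in $\pi_1(S)$.
Each word
$$u_i=ta_it^{-1}\,W_i(a_1,\dots,a_n)^{-1}$$
is trivial in $\pi_1(M)$, so we can write it in $F$ as a product of conjugates $gr^{\pm1}g^{-1}$ of relators.
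Let $D$ bound $|\phi(g)|$ for the finitely many words $g$ that occur.
By (\ref{cocycle}), the map $w\mapsto A(w,k)$ is a homomorphism on the words with $\phi(w)=0$, and
$$A(grg^{-1},k)=A(g,k)\,A(r,k+\phi(g))\,A(g,k)^{-1}.$$
The flatness assumption therefore gives $A(u_i,k)=1$ for $0\leq k\leq m$, that is,
\begin{equation}\label{recursion}
A(t,k)\,A(a_i,k+1)\,A(t,k)^{-1}=W_i\big(A(a_1,k),\dots,A(a_n,k)\big).
\end{equation}
Suppose that $0\leq k<m$, and that $A(a_i,k)=h\,\rho(\alpha^k(a_i))\,h^{-1}$ for some $h$ and all $i$.
Then the right-hand side of (\ref{recursion}) equals $h\,\rho(\alpha^{k+1}(a_i))\,h^{-1}$.
So the same supposition holds for $k+1$, with $A(t,k)^{-1}h$ in place of $h$.
It holds for $k=0$ with $h=1$, and (2) follows by induction.
\end{proof}

\begin{lemma}\label{counting}
There is a constant $K$ such that, for all $m\geq0$,
$$i(f^m(c),c)\leq K\cdot\prod_{r\in R}|r|^{3(m+2D+1)}.$$
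\end{lemma}

\begin{proof}
We may assume $i(f^m(c),c)\geq1$.
By Lemma \ref{twisting} and (\ref{alpha_intersection}), there is $z\in\Complex$ for which
$$\Lambda=\{s\in\Complex^\times\colon\tau(\rho_s(\alpha^m(a_1)))=z\}$$
is finite and has at least $i(f^m(c),c)$ elements.
Consider the following conditions on a number $s\in\Complex^\times$ and a labeling $A$:
\begin{enumerate}
\item[(a)] $A(r,k)=1$, for all $r\in R$ and $-D\leq k\leq m+D$;
\item[(b)] $A(a_i,0)\,\rho_s(a_i)^{-1}=1$, for $i=1,\dots,n$;
\item[(c)] $\tau(A(a_1,m))=z$.
\end{enumerate}
By Lemma \ref{propagation}, for each $s$ there is a labeling that satisfies (a) and (b),
and any such labeling satisfies (c) exactly when $s\in\Lambda$.
So $\Lambda$ is the set of values of $s$ on the solutions of (a)--(c).

These conditions involve only finitely many labels.
Represent each of those labels by a $2\times2$ matrix of unknowns,
represent $\rho_s(a_i)$ by $B_{a_i}(s)$, and represent inverses by adjugate matrices.
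Let $\Omega$ be the Zariski open set where $s$ and the determinants of the unknown matrices are nonzero.
The adjugate of a $2\times2$ matrix is linear in its entries.
Hence $A(w,k)$ is represented on $\Omega$ by a matrix whose entries are polynomials of degree at most $|w|$.

An invertible $2\times2$ matrix is trivial in $\PGL$ exactly when its off-diagonal entries vanish
and its diagonal entries agree, which is three linear conditions.
So, on $\Omega$, condition (a) amounts to $3(m+2D+1)$ equations of degree at most $|r|$ for each $r\in R$.
Condition (b) amounts to $3n$ equations that do not depend on $m$.
Condition (c) is the single equation $(\tr A(a_1,m))^2=z\det A(a_1,m)$, of degree at most $2|a_1|$.
Let $K$ be the product of positive bounds for the degrees of these last $3n+1$ equations, chosen independently of $m$.
Lemma \ref{bezout}, applied to the coordinate $s$, bounds the cardinality of $\Lambda$ as asserted.
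\end{proof}

\begin{proof}[Proof of Theorem \ref{main_ent_vs_rel}]
Take logarithms in Lemma \ref{counting}, divide by $m$, and let $m\to\infty$.
Since $K$ and $D$ do not depend on $m$, formula (\ref{entropy_formula}) gives
$\Ent(\phi)\leq3\sum_{r\in R}\log|r|$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_pl}]
Start with a presentation that realizes $\ell(\pi_1(M))$.
As $\pi_1(M)$ is torsion-free, a relator of length at most $2$ is either freely trivial,
or forces a generator to be trivial, or identifies a generator with another generator or its inverse.
We can discard such a relator, eliminating the generator in the last two cases, without lengthening any other relator.
Repeating this, we may assume $|r|\geq3$ for all $r\in R$.
Then $\log|r|\leq(|r|-2)\log3$, and Theorem \ref{main_ent_vs_rel} applies.
\end{proof}

\section{Volume versus relator lengths}\label{Sec-vol_vs_rel}

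In this section we prove Theorem \ref{main_vol_vs_rel}.
Write $M=\Hyp^3/G$, and put $\epsilon=1/30$.
We use Meyerhoff's form of the Margulis lemma \cite[Section 9]{Meyerhoff}:
two elements of $G$ commute if they both move some point of $\Hyp^3$ a distance less than $0.104$.

Every nontrivial element of $G$ is loxodromic, and commuting nontrivial elements have the same axis.
The stabilizer $G_L$ of an axis $L$ is infinite cyclic,
and its generator translates $L$ by a distance $l_L\geq\Syst(M)$. For $\delta>0$, put
$$V_L(\delta)=\{x\in\Hyp^3\colon d(x,gx)<\delta\text{ for some nontrivial }g\in G_L\}.$$
The displacement $d(x,gx)$ is an increasing function of $d(x,L)$.
So $V_L(\delta)$ is empty or an open metric neighborhood of $L$, and is therefore convex.
Since $3\epsilon<0.104$, the sets $V_L(3\epsilon)$ for distinct axes are disjoint.
The nonempty sets $V_L(\epsilon)$ will be called \emph{tubes}.
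They fall into finitely many $G$--orbits, because $M$ has finitely many closed geodesics shorter than $\epsilon$.

Let $P$ be a maximal $G$--invariant subset of the complement of the tubes
whose points are pairwise at distance at least $\epsilon$.
By a \emph{ball} we mean an open ball $B(p,\epsilon)$ with $p\in P$.

\begin{lemma}\label{cover}
The balls and the tubes cover $\Hyp^3$. The set $P$ has at most $52000\cdot\Vol(M)$ orbits.
Each ball meets at most one tube and at most $124$ other balls.
\end{lemma}

\begin{proof}
If $x$ lies in no tube, the points of $Gx$ are pairwise at distance at least $\epsilon$.
If $x$ also lay in no ball, we could add $Gx$ to $P$. This proves the first claim.

The volume $v(\delta)=4\pi\int_0^\delta\sinh^2u\,\mathrm{d}u$ of a metric ball of radius $\delta$ satisfies
$$\frac{4\pi}{3}\,\delta^3\leq v(\delta)\leq\frac{4\pi}{3}\,\delta\sinh^2\delta.$$
The sets $B(p,\epsilon/2)$, for $p\in P$, are disjoint, and $G$ permutes them freely.
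So $P$ has at most $\Vol(M)/v(1/60)\leq52000\cdot\Vol(M)$ orbits.

If $B(p',\epsilon)$ meets $B(p,\epsilon)$, then $B(p',\epsilon/2)\subset B(p,5\epsilon/2)$.
The number of such $p'\in P$, including $p$, is at most
$$\frac{v(1/12)}{v(1/60)}\leq125\cdot\big(12\sinh(1/12)\big)^2<126.$$
Finally, if $B(p,\epsilon)$ meets $V_L(\epsilon)$, then $p\in V_L(3\epsilon)$ by the triangle inequality, and this determines $L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main_vol_vs_rel}]
Let $\mathcal{N}$ be the $2$--skeleton of the nerve of the cover by balls and tubes.
We denote its vertices by the corresponding centers $p$ and axes $L$.
The members of the cover are open and convex, so the nerve is homotopy equivalent to $\Hyp^3$
\cite[Corollary 4G.3]{Hatcher}. Hence $\mathcal{N}$ is simply connected.
As the tubes are disjoint, each simplex has at most one vertex that is an axis.

The action of $G$ on $\mathcal{N}$ is not free at those vertices, so we blow them up.
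On the axis $L$ of each tube, mark one $G_L$--orbit of points, in a $G$--invariant way.
This makes $L$ a graph with edges of length $l_L$.
If $B(p,\epsilon)$ meets the tube around $L$, choose a marked point $\bar p\in L$
within distance $l_L/2$ of the orthogonal projection of $p$ to $L$.
The choice can be made equivariantly, because $G$ acts freely on $P$.
Form an abstract $2$--complex $Y$ from $\mathcal{N}$ as follows.
\begin{itemize}
\item Replace each vertex $L$ by a copy of the graph $L$.
\item Replace each edge $[p,L]$ by an edge $[p,\bar p]$.
\item Replace each triangle $[p,p',L]$ by a polygon, whose boundary consists of the edges
$[\bar p,p]$, $[p,p']$, $[p',\bar p']$ and the segment of $L$ from $\bar p'$ to $\bar p$.
\end{itemize}
Collapsing each of the disjoint lines $L$ to a point gives back $\mathcal{N}$, so $Y$ is simply connected.
An element of $G$ that preserves a cell of $Y$ preserves a finite subset of $\Hyp^3$, and so is trivial.
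Thus $Y/G$ is a finite $2$--complex with fundamental group $G$.

In the last item above, $d(p,p')<2\epsilon$. Orthogonal projection to $L$ does not increase distances,
so $d(\bar p,\bar p')\leq l_L+2\epsilon$.
The polygon therefore has at most $3+(1+2\epsilon/l_L)\leq4+1/\Syst(M)$ sides.
All other $2$--cells of $Y$ are triangles.

By Lemma \ref{cover}, each $p\in P$ has at most $125$ neighbors in $\mathcal{N}$,
so it is a vertex of at most $\binom{125}{2}=7750$ of the $2$--cells of $Y$.
Every $2$--cell has at least two vertices in $P$.
Hence the number of $2$--cells of $Y/G$ is at most
$$\tfrac12\cdot7750\cdot52000\cdot\Vol(M)\leq2.1\times10^{8}\cdot\Vol(M).$$
Collapsing a maximal tree of $Y/G$ and discarding any empty relators gives the required presentation.
\end{proof}

\section{Entropy versus volume}\label{Sec-ent_vs_vol}

\subsection{With systole}

\begin{proof}[Proof of Theorem \ref{main_general}]
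Apply Theorem \ref{main_ent_vs_rel} to the presentation from Theorem \ref{main_vol_vs_rel}.
For $y\geq0$ we have $4+y\leq\sqrt3\,(3+y)\leq(3+y)^{3/2}$. Therefore
\begin{align*}
\Ent(\phi)&\leq3\cdot2.1\times10^{8}\cdot\Vol(M)\cdot\log\left(4+\frac1{\Syst(M)}\right)\\
&\leq9.45\times10^{8}\cdot\Vol(M)\cdot\log\left(3+\frac1{\Syst(M)}\right).\qedhere
\end{align*}
\end{proof}

\subsection{With arithmeticity}
As in \cite{Liu}, arithmeticity enters through the work of Fr\k{a}czyk.
Liu uses Fr\k{a}czyk's bound on the volume of the thin part.
Since we do not need a Heegaard diagram, we can use the following consequence of that bound,
which is Fr\k{a}czyk's solution of a conjecture of Gelander.

\begin{theorem}[{\cite[Theorem 1.5]{Fraczyk}}]\label{fraczyk}
There are universal constants $c_1,c_2>0$ such that every arithmetic hyperbolic $3$--manifold $M$
is homotopy equivalent to a simplicial complex with at most $c_1\cdot\Vol(M)$ vertices, each of degree at most $c_2$.
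\end{theorem}

\begin{proof}[Proof of Theorem \ref{main_arithmetic}]
The complex in Theorem \ref{fraczyk} has at most $c_1c_2^2\cdot\Vol(M)$ triangles.
Collapsing a maximal tree gives a presentation of $\pi_1(M)$ with at most that many relators, each of length at most $3$.
By Theorem \ref{main_ent_vs_rel}, we may take $C=3c_1c_2^2\log3$.
\end{proof}

\end{document}
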